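\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Convergence of the\\ One-Bit Null Space Learning Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The One-Bit Null Space Learning Algorithm (OBNSLA) of Noam and Goldsmith is a cyclic Jacobi iteration whose rotation angles are known only to within an accuracy $\eta$. Their main theorem asserts that, with $n$ antennas, a sweep multiplies the squared off-diagonal norm by at most $1-2^{-(n-1)(n-2)/2}$, up to an explicit error of order $\eta^2$. This paper gives a short proof for every $n\ne3$, based on one application of the triangle inequality to a single rotation. The proof also improves the factor to $1-\Omega(6^{-n})$. For $n=3$ the original inequality is shown to be false, and it becomes true when its factor $1/2$ is replaced by $4/7$. Finally, the same quantities yield a brief proof of quadratic convergence.
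\end{abstract}

\section{Introduction}

A multi-antenna Secondary User (SU) can share a band with a Primary User (PU) by transmitting in the null space of the channel between them. Noam and Goldsmith showed that the SU can learn this null space without the PU's help, first from a monotone function of the interference \cite{NGblind} and then from one-bit comparisons \cite{NG}. Both algorithms perform Jacobi rotations with inexact angles, and their analysis rests on the global linear convergence theorem \cite[Theorem 3]{NG}.

The proof of that theorem adapts the classical argument for exact rotations \cite{HZ,Fernando}. It expands each matrix entry over a whole row of rotations, estimates the resulting products of sines and cosines, and inducts on the dimension while carrying the errors along. It also has a gap: in \cite[Appendix A]{NG}, the sum of a main term and an error term is squared without the cross term.

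This paper makes two contributions. The first is a proof that looks at one rotation at a time. It bounds the initial off-diagonal norm by the pivots that the sweep meets, through a recursion for two scalars. It needs no expansion of entries, no products of cosines and no induction on the matrix size, and the search errors are simply the boundary values of the recursion. The second contribution is a sharper statement. We obtain a much better rate in high dimension, and we show that the omitted cross term matters in exactly one dimension, $n=3$.

\section{The Null Space Learning Problem}

Let $H$ be the channel from the SU's $n\ge2$ antennas to the PU, and let $G=H^*H$. The SU can compare the values $w^*Gw$ for unit vectors $w$ of its choice. It seeks a unitary $W$ for which $W^*GW$ is nearly diagonal. In what follows $G$ may be any Hermitian matrix. As in \cite{NG}, $\|\cdot\|$ is the Frobenius norm; $\|\cdot\|_2$ is the spectral norm, and $\imath=\sqrt{-1}$.

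\section{The One-Bit Null Space Learning Algorithm}

\subsection{Review of the Cyclic Jacobi Technique}

Set $A_0=G$ and $A_k=R_k^*A_{k-1}R_k$. A rotation $R$ in the plane $(i,j)$, $i<j$, differs from the identity only in the entries
\[
R_{ii}=R_{jj}=c=\cos\theta,\qquad R_{ji}=\sigma=e^{-\imath\phi}\sin\theta,\qquad R_{ij}=-\bar\sigma .
\]
A \emph{sweep} consists of $m=n(n-1)/2$ rotations in the row order
\[
(1,2),\dots,(1,n),\ (2,3),\dots,(2,n),\ \dots,\ (n-1,n).
\]
Progress is measured by $P_k^2=\sum_{i<j}|[A_k]_{ij}|^2$.

Write $A$ and $A'$ for the matrices just before and just after rotation $(i,j)$. We call $p_{ij}=|a_{ij}|$ its \emph{pivot} and $\epsilon_{ij}=|a'_{ij}|$ its \emph{residual}. For $h\ne i,j$,
\begin{equation}\label{rot}
a'_{hi}=c\,a_{hi}+\sigma a_{hj},\qquad a'_{hj}=-\bar\sigma a_{hi}+c\,a_{hj}.
\end{equation}
This map is unitary, so rotation $(i,j)$ changes the squared off-diagonal norm by $\epsilon_{ij}^2-p_{ij}^2$. Over a sweep that starts at step $k$,
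\begin{equation}\label{energy}
P_{k+m}^2=P_k^2-\sum_{i<j}p_{ij}^2+\sum_{i<j}\epsilon_{ij}^2 .
\end{equation}

For exact rotations, convergence was proved by Forsythe and Henrici \cite{FH}. The linear rate is due to Henrici and Zimmermann \cite{HZ}, and Fernando \cite{Fernando} treated the complex case. The closest argument to ours is that of Hari and Begovi\'c Kova\v{c} \cite{HB}, which covers more general orderings. Like ours, it bounds the pivots from below and uses the invariance of partial column norms. It still expands the entries and inducts on $n$, losing a factor exponential in $n$ at each step. We are not aware of an earlier factor of the form $1-2^{-O(n)}$, even for exact rotations. Quadratic convergence was established by Wilkinson \cite{Wilkinson} for simple eigenvalues; see van Kempen \cite{Kempen} and Hari \cite{Hari} for multiple ones.

\subsection{The Accuracy of the Line Search}

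The SU chooses the angles by two binary searches on the function
\[
S(\theta,\phi)=a'_{ii}=a_{ii}\cos^2\theta+a_{jj}\sin^2\theta+\operatorname{Re}(e^{-\imath\phi}a_{ij})\sin2\theta .
\]
It first minimizes $S(\pi/4,\cdot)$ and then $S(\cdot,\phi)$. If necessary, it shifts $\theta$ by $\pm\pi/2$ into $[-\pi/4,\pi/4]$. We use only the following property, which is what accuracy $\eta$ guarantees in \cite{NG} and \cite{NGblind}.

\smallskip
\noindent\emph{Accuracy Condition (AC):} The angle $\phi$ is within $\eta$ of a minimizer of $S(\pi/4,\cdot)$, the angle $\theta$ is within $\eta$ of a stationary point of $S(\cdot,\phi)$, and $|\theta|\le\pi/4$.
\smallskip

\begin{lemma}\label{residual}
Under the AC, every residual satisfies $\epsilon_{ij}^2\le\frac52\eta^2\|G\|^2$.
\end{lemma}

\begin{IEEEproof}
Put $z=e^{-\imath\phi}a_{ij}$. Multiplying out $R^*AR$ gives $e^{-\imath\phi}a'_{ij}=f(\theta)+\imath\operatorname{Im}z$, where
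\begin{equation}\label{f}
f(\theta)=\tfrac12(a_{jj}-a_{ii})\sin2\theta+\operatorname{Re}z\,\cos2\theta=\tfrac12\,\partial S/\partial\theta .
\end{equation}
At a minimizer of $S(\pi/4,\cdot)$ the number $z$ would be real, so $|\operatorname{Im}z|\le\eta|a_{ij}|$. The function $f$ vanishes within $\eta$ of $\theta$, and $|f'|^2\le(a_{jj}-a_{ii})^2+4|a_{ij}|^2$ everywhere. Hence
\[
\epsilon_{ij}^2\le\eta^2\bigl(2a_{ii}^2+2a_{jj}^2+5|a_{ij}|^2\bigr)\le\tfrac52\eta^2\|A\|^2=\tfrac52\eta^2\|G\|^2 .
\]
\end{IEEEproof}

\section{Algorithm Convergence}

The inequality asserted in \cite[Theorem 3]{NG} is
\begin{equation}\label{NGbound}
P_{k+m}^2\le\bigl(1-2^{-(n-1)(n-2)/2}\bigr)P_k^2+(n^2-n)(7+2\sqrt2)\,\eta^2\|G\|^2 .
\end{equation}
As in the proof given there, it concerns a complete sweep, so $k$ is a multiple of $m$. The following theorem contains it.

\begin{theorem}\label{main}
Let $\kappa_2=1$, $\kappa_3=7/3$, $\kappa_4=7$, and $\kappa_n=\frac74\,6^{n-3}$ for $n\ge5$. Under the AC, every sweep satisfies
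\begin{equation}\label{ours}
P_{k+m}^2\le\Bigl(1-\frac1{\kappa_n}\Bigr)P_k^2+\frac{15}{2}(n^2-n)\,\eta^2\|G\|^2 .
\end{equation}
In particular, \eqref{NGbound} holds for every $n\ne3$.
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{appA}.
\end{IEEEproof}

Under the AC, $\kappa_n$ has to grow exponentially. To see this, let $G=I+e_{n-1}e_n^*+e_ne_{n-1}^*$. Take $\theta=\pi/4$ in the planes $(1,n),\dots,(n-2,n)$ and $\theta=0$ in the other planes before the last. At each of these steps $S$ is constant, so the AC holds with $\eta=0$. The only nonzero pivot is the last, and its square is $2^{2-n}$. Thus $P_m^2=(1-2^{2-n})P_0^2$.

For $n=3$, Theorem \ref{main} gives the factor $4/7$ in place of $1/2$. Some such change is unavoidable.

\begin{proposition}\label{three}
Let $n=3$. For every sufficiently small $\eta$ there is a singular positive semidefinite $G$, with $\|G\|=O(1)$, on which the OBNSLA gives
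\[
P_3^2\ge\tfrac12P_0^2+\eta/48-O(\eta^2).
\]
Hence \eqref{NGbound} fails for $n=3$, whatever constant replaces $7+2\sqrt2$.
\end{proposition}

\begin{IEEEproof}
See Appendix \ref{appB}.
\end{IEEEproof}

The consequence that is drawn from \eqref{NGbound} in \cite{NG} nevertheless holds in every dimension.

\begin{corollary}\label{floor}
Under the AC, for all $n\ge2$ and all $k\ge0$,
\[
P_k^2\le(1-1/\kappa_n)^{\lfloor k/m\rfloor}P_0^2+\bigl(15\kappa_n+\tfrac52\bigr)m\,\eta^2\|G\|^2 .
\]
\end{corollary}

\begin{IEEEproof}
Iterate \eqref{ours} and sum the geometric series. By Lemma \ref{residual}, an unfinished sweep adds at most $\frac52m\eta^2\|G\|^2$.
\end{IEEEproof}

Since $15\kappa_n+\frac52\le2(7+2\sqrt2)\,2^{(n-1)(n-2)/2}$ for all $n\ge2$, this implies the bound on $\limsup_kP_k^2$ in \cite[Corollary 7]{NG}.

We close with the quadratic rate, which is not needed for the results above. For this rate, \cite{NG} permutes the columns of $W$ between sweeps in order to sort the diagonal. We take the sorted diagonal as the hypothesis, and obtain the inequality of \cite[Theorem 4]{NG} without its two mixed terms.

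\begin{theorem}\label{quad}
Suppose that $G$ is not a multiple of $I$, and let $3\delta$ be the least distance between two distinct eigenvalues. Under the AC, a sweep that starts with a nonincreasing diagonal satisfies
\[
P_{k+m}^2\le171\,n^4\,P_k^4/\delta^2+2(n^2-n)\,\eta^2\|G\|^2 .
\]
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{appC}.
\end{IEEEproof}

\section{Summary and Future Research}

The linear convergence of the OBNSLA follows from a scalar recursion that describes a single rotation. Only the AC is used, so Theorems \ref{main} and \ref{quad} also cover the algorithm of \cite{NGblind} and the exact row-cyclic Jacobi method. The best value of $\kappa_n$ under the AC lies between $2^{n-2}$ and $O(6^n)$, and its exact growth rate is left open.

\appendices

\section{Proof of Theorem \ref{main}}\label{appA}

By \eqref{energy}, we need a lower bound on the pivots. We will show that
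\begin{equation}\label{key}
P_k^2\le\kappa_n\Bigl(\sum_{i<j}p_{ij}^2+5\sum_{i<j}\epsilon_{ij}^2\Bigr).
\end{equation}

\emph{One rotation.} For $i<j$, define
\begin{align*}
x_{ij}&=\|(a_{ij},a_{i+1,j},\dots,a_{j-1,j})\| &&\text{just before rotation }(i,j),\\
y_{ij}&=\|(a_{i+1,i},a_{i+2,i},\dots,a_{ji})\| &&\text{just after rotation }(i,j).
\end{align*}
Thus $x_{i,i+1}=p_{i,i+1}$ and $y_{i,i+1}=\epsilon_{i,i+1}$. The rotations that precede $(1,j)$ act unitarily on the entries of column $j$ above the diagonal, so
\begin{equation}\label{start}
P_k^2=\sum_{j=2}^nx_{1j}^2 .
\end{equation}

Let $j\ge i+2$. Let $u$ and $v$ be the parts of columns $j$ and $i$ in rows $i+1,\dots,j-1$ just before rotation $(i,j)$, and let $u'$ and $v'$ be the same parts just after it. Then
\[
x_{ij}^2=p_{ij}^2+\|u\|^2,\qquad y_{ij}^2=\epsilon_{ij}^2+\|v'\|^2,\qquad \|v\|=y_{i,j-1},\qquad\|u'\|=x_{i+1,j}.
\]
The third equality holds because $(i,j-1)$ is the preceding rotation. For the fourth, consider the rotations between $(i,j)$ and $(i+1,j)$. Those in planes $(i,h)$ with $h>j$ do not touch $u'$, and those in planes $(i+1,h)$ with $h<j$ mix two of its entries unitarily.

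Now solve \eqref{rot} for $u$ and $v'$; this is the familiar passage from a scattering matrix to a transfer matrix. It gives
\[
c\,u=u'+\bar\sigma v,\qquad c\,v'=\sigma u'+v .
\]
Since $1/c\le\sqrt2$ and $|\sigma|/c\le1$, the triangle inequality yields
\begin{equation}\label{rec}
x_{ij}^2\le p_{ij}^2+\bigl(\sqrt2\,x_{i+1,j}+y_{i,j-1}\bigr)^2,\qquad
y_{ij}^2\le \epsilon_{ij}^2+\bigl(x_{i+1,j}+\sqrt2\,y_{i,j-1}\bigr)^2 .
\end{equation}
Each use of \eqref{rec} lowers $j-i$ by one, and at $j-i=1$ only pivots and residuals remain.

\emph{Collecting coefficients.} Expand the squares in \eqref{rec}, and use either $2\sqrt2\,xy\le x^2+2y^2$ or $2\sqrt2\,xy\le\frac13x^2+6y^2$. For $\alpha,\beta\ge0$ we obtain
\begin{equation}\label{sub}
\alpha x_{ij}^2+\beta y_{ij}^2\le\alpha p_{ij}^2+\beta\epsilon_{ij}^2+\alpha'x_{i+1,j}^2+\beta'y_{i,j-1}^2,
\end{equation}
where $(\alpha',\beta')$ is, respectively,
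\[
F(\alpha,\beta)=(3\alpha+2\beta,\ 3\alpha+4\beta)\qquad\text{or}\qquad
F_*(\alpha,\beta)=\bigl(\tfrac73\alpha+\tfrac43\beta,\ 7\alpha+8\beta\bigr).
\]
(The map $F_*$ serves only to obtain good constants for small $n$.)

For $n=2$, \eqref{key} is immediate. For $n\ge3$, start from \eqref{start} and apply \eqref{sub} to all pairs with $j-i=n-1$, then to all with $j-i=n-2$, and so on. Use $F$ while $j-i\ge3$, and $F_*$ when $j-i=2$.

Each variable enters the sum at most once: $x_{1j}$ at the start, with coefficient $1$, and $x_{i+1,j}$ and $y_{i,j-1}$ from the pair $(i,j)$. Both maps are monotone, and neither decreases a coordinate. So the final coefficients of the $p_{ij}^2$ and of the $\epsilon_{ij}^2$ are bounded by the two coordinates of $F_*F^{n-3}(1,0)$. With $g=6^{n-3}$,
\[
F^{n-3}(1,0)=\Bigl(\frac{2g+3}5,\frac{3g-3}5\Bigr),\qquad
F_*F^{n-3}(1,0)=\Bigl(\frac{26g+9}{15},\frac{38g-3}5\Bigr).
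\]
The last pair is at most $(\kappa_n,5\kappa_n)$ when $n=3$ and when $n\ge5$.

For $n=4$ we read off the actual coefficients. The first substitution produces $3x_{24}^2+3y_{13}^2$. The other two give $F_*(3,0)=(7,21)$ at the pair $(2,4)$ and $F_*(1,3)=(\frac{19}3,31)$ at the pair $(1,3)$. All coefficients are therefore at most $(7,35)$. This proves \eqref{key}.

\emph{Conclusion.} By \eqref{energy} and \eqref{key},
\[
P_{k+m}^2\le(1-1/\kappa_n)P_k^2+6\sum_{i<j}\epsilon_{ij}^2,
\]
and Lemma \ref{residual} gives \eqref{ours}. To deduce \eqref{NGbound}, note that $\frac{15}2<7+2\sqrt2$, and compare $\kappa_n$ with $2^{(n-1)(n-2)/2}$. For $n=2,4,5$ we have $1\le1$, $7\le8$ and $63\le64$. From then on, raising $n$ by one multiplies the left side by $6$ and the right side by at least $16$. \hfill$\Box$

\section{Proof of Proposition \ref{three}}\label{appB}

Let the leading $2\times2$ block of $G$ be $\operatorname{diag}(0,1)$. This block alone determines the first rotation. The search for $\theta$ in \cite[Algorithm 1]{NG} bisects $[-\pi/8,\pi/8]$, so after one halving the minimizer $0$ is an endpoint of every interval. The output is the midpoint of such an interval, of length between $\eta$ and $2\eta$. Hence $\eta/2\le|\theta|\le\eta$, and the entries of $A_1$ satisfy
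\[
r:=|a_{21}|=\tfrac12|\sin2\theta|\ge\eta/2-O(\eta^3).
\]

The third column of $A_1$ can be prescribed freely through that of $G$. With $b=1/12$, choose
\[
a_{13}=-\eta,\qquad a_{23}=b\,a_{21}/r,\qquad a_{33}=a_{11}+8\eta^2 .
\]
Then $P_0^2=b^2+\eta^2$ and $\|G\|=O(1)$.

For the second rotation, the AC gives $|\phi|\le\eta$ modulo $2\pi$. By \eqref{f}, the stationary points of $S(\cdot,\phi)$ solve $\cot2\theta=4\eta/\cos\phi$, so they equal $\pi/4-2\eta+O(\eta^3)$ modulo $\pi/2$. The AC therefore forces $\pi/4-3\eta-O(\eta^3)\le\theta\le\pi/4$. By \eqref{rot},
\begin{align*}
|a'_{21}|^2&=r^2\cos^2\theta+b^2\sin^2\theta+rb\sin2\theta\cos\phi\\
&\ge\bigl(\tfrac12-3\eta\bigr)b^2+\tfrac12\eta b-O(\eta^3)=\tfrac12b^2+\eta/48-O(\eta^3).
\end{align*}
The third rotation preserves $|a'_{21}|^2+|a'_{31}|^2$, so $P_3^2\ge|a'_{21}|^2$, as required.

Finally, replace $G$ by $G-\lambda_{\min}(G)I$. This matrix is singular and positive semidefinite, and its norm is still $O(1)$. The shift changes no comparison and no $P_k$. \hfill$\Box$

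\section{Proof of Theorem \ref{quad}}\label{appC}

The two cases below are the classical ones \cite{Wilkinson,Kempen,Hari}, and the Schur complement estimate is that of \cite[Theorem 9.5.1]{Parlett}. We include the details.

Put $P=P_k$ and $E^2=\frac52m\eta^2\|G\|^2$, so that the additive term in the theorem is $\frac85E^2$. By Lemma \ref{residual}, the squared off-diagonal norm stays below $P^2+E^2$ throughout the sweep. This proves the theorem if $P^2\le\frac35E^2$ or if $P\ge\delta/(6m)$. We may therefore assume that $P<\delta/(6m)$ and that the off-diagonal norm never exceeds $2P$.

The $(i,i)$ and $(j,i)$ entries of the identity $AR=RA'$ give
\begin{equation}\label{move}
|a'_{ii}-a_{ii}|\le p_{ij}+\epsilon_{ij}\le4P,\qquad |\sigma|\,|a_{jj}-a'_{ii}|\le p_{ij}+\epsilon_{ij}\le4P .
\end{equation}
The trace is preserved, so $a_{jj}$ also moves by at most $4P$.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $G$. By Weyl's inequality, the sorted eigenvalues of two Hermitian matrices differ by at most the spectral norm of their difference. Hence $|a_{hh}-\lambda_h|\le\sqrt2P$ at the start, and $|a_{hh}-\lambda_h|\le(\sqrt2+4m)P\le\delta$ throughout the sweep.

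With $u$ as in Appendix \ref{appA} (empty if $j=i+1$), we claim that $|\sigma|\,\|u\|\le8P^2/\delta$ at every rotation $(i,j)$.
\begin{itemize}
\item If $\lambda_i\ne\lambda_j$, then $|a_{jj}-a'_{ii}|\ge\delta$. So $|\sigma|\le4P/\delta$ by \eqref{move}, while $\|u\|\le2P$.
\item If $\lambda_i=\lambda_j=\lambda$, the set $J=\{h:\lambda_h=\lambda\}$ contains $i,\dots,j$. Write $A-\lambda I=\left(\begin{smallmatrix}C&B^*\\B&D\end{smallmatrix}\right)$, with $C$ indexed by $J$. The diagonal entries of $D$ have modulus at least $2\delta$, and its off-diagonal part has norm at most $2\sqrt2P\le\delta$. Thus $\|D^{-1}\|_2\le1/\delta$. The rank of $A-\lambda I$ equals the order of $D$, so $C=B^*D^{-1}B$. Since $u$ is part of a column of $C$, we get $\|u\|\le4P^2/\delta$.
\end{itemize}

Set $y_{ii}=0$. From $v'=cv+\sigma u$ we now have $y_{ij}^2\le\epsilon_{ij}^2+(y_{i,j-1}+8P^2/\delta)^2$, and induction on $j$ gives
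\[
y_{in}\le\Bigl(\sum_{j>i}\epsilon_{ij}^2\Bigr)^{1/2}+8nP^2/\delta .
\]
The rotations after $(i,n)$ preserve the norm of column $i$ below the diagonal. Hence
\[
P_{k+m}=\Bigl(\sum_iy_{in}^2\Bigr)^{1/2}\le E+8n^{3/2}P^2/\delta .
\]
Squaring, with $(s+t)^2\le\frac85s^2+\frac83t^2$, completes the proof. \hfill$\Box$

\end{document}
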